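\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ass}[prop]{Assumption}

\begin{document}

\title{Controllability of the nonlocal Gray-Scott model with moving controls:
an explicit construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
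We give a short proof of a theorem of Hern\'andez-Santamar\'ia and Le Balc'h: one
control with a moving support drives the nonlocal Gray-Scott model to a positive
equilibrium from every nearby state. The original argument relies on an ODE-PDE
approximation, uniform Carleman estimates, an inverse mapping theorem and a singular
limit. Here the control is given by a formula, which is obtained in two steps. First,
we steer the planar system satisfied by the spatial averages, by prescribing its
second component. Then we remove the remaining oscillation with a control of zero
spatial mean. Only the Cauchy-Lipschitz theorem and cut-off functions are needed. The
proof requires no smallness of the data, uses fewer geometric hypotheses, and works in
any dimension.
\end{abstract}

\small
\tableofcontents
\normalsize

\section{Introduction}

\subsection{The nonlocal Gray-Scott model}

The Gray-Scott equations describe the autocatalytic reaction
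$\mathcal U+2\mathcal V\to3\mathcal V$ in a reactor with feed rate $F>0$, where
$\mathcal V$ decays at rate $k>0$. When $\mathcal U$ does not diffuse and
$\mathcal V$ diffuses infinitely fast, the concentration $w$ of $\mathcal V$ depends
on time only, and it feels the concentration $u$ of $\mathcal U$ through its average.
Given $T>0$ and $Q_T=(0,T)\times(0,1)$, the controlled model reads
\begin{equation}\label{eq:GS}
\begin{cases}
\partial_t u=-uw^2+F(1-u)+h\one_{\omega(t)} & \text{in } Q_T,\\[2pt]
\displaystyle w'=\Big(\int_0^1u(t,x)\dx\Big)w^2-(F+k)w & \text{in } (0,T),\\[6pt]
(u,w)(0)=(u_0,w_0).
\end{cases}
\end{equation}
The control $h$ acts on the set $\omega=\{(t,x)\in Q_T: x\in\omega(t)\}$, which is
always assumed to be measurable. Its sections $\omega(t)$ have to move, because
nothing propagates in the variable $x$. Moving supports were used for the same reason
in \cite{MRR13,CSRZ14,KS18}.

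Throughout the paper, $(u_*,v_*)\in(0,+\infty)^2$ is a constant equilibrium, that is,
\begin{equation}\label{eq:equilibrium}
u_*v_*^2=F(1-u_*),\qquad u_*v_*=F+k.
\end{equation}
Such pairs exist when $F\ge4(F+k)^2$. They are the states denoted by
$(u_\pm,v_\mp)$ in \cite{HSLB}.

\subsection{Main results}

We ask that every point of the closed interval $[0,1]$ be visited by the interior of
the control region.

\begin{ass}\label{ass:moving}
There is a relatively open subset $\cO$ of $[0,T]\times[0,1]$ which is contained in
$\omega$ up to a null set, and which meets the segment $[0,T]\times\{x\}$ for every
$x\in[0,1]$.
\end{ass}

Under this hypothesis we prove the following.

\begin{thm}\label{th:main}
Let Assumption~\ref{ass:moving} hold, and let $(u_0,w_0)\in L^2(0,1)\times\R$ satisfy
\begin{equation}\label{eq:data}
\int_0^1u_0\dx\ge0,\qquad w_0>0.
\end{equation}
Then there is $h\in L^2(Q_T)$ for which \eqref{eq:GS} has a solution
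$(u,w)\in H^1(0,T;L^2(0,1))\times C^\infty([0,T])$ with
\[
(u,w)(T)=(u_*,v_*).
\]
In particular, this holds whenever
$\|(u_0-u_*,w_0-v_*)\|_{L^2(0,1)\times\R}\le\delta:=\frac12\min(u_*,v_*)$.
\end{thm}

\begin{rmk}\label{rmk:main}
Some observations on this statement are in order.
\begin{itemize}
\item The last assertion, for some unspecified $\delta>0$, is the main theorem of
Hern\'andez-Santamar\'ia and Le Balc'h \cite[Theorem 1.2]{HSLB}. It follows from the
first one because $|\int_0^1u_0\dx-u_*|\le\|u_0-u_*\|_{L^2(0,1)}$.

\item The geometric setting of \cite{HSLB} is a special case of
Assumption~\ref{ass:moving}. There, $\omega$ contains a moving set $\omega_0$ whose
sections cover $(0,1)$, see \cite[Assumption 1.1, b)]{HSLB}. This inclusion is used
with a margin: $\overline{\omega_0}$ lies in the interior $\cO$ of the control region
relative to $[0,T]\times[0,1]$, see \cite[Section 2.2.1]{HSLB}. The projection of the
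compact set $\overline{\omega_0}$ on the $x$-axis is closed and contains $(0,1)$, so
it is $[0,1]$, as required. Conditions a), c) and d) of \cite{HSLB}, which concern the
complement of $\omega_0(t)$, play no role here.

\item The covering property alone, with no margin, would not be enough. In
Section~\ref{sec:optimal} we determine all the measurable sets $\omega$ for which the
local assertion is true.

\item System \eqref{eq:GS} is a differential equation in $L^2(0,1)\times\R$ with a
locally Lipschitz vector field, so a control determines at most one solution.

\item The condition $w_0>0$ is necessary, since $w$ keeps its sign along any solution.
\end{itemize}
\end{rmk}

\subsection{Strategy of the proof}

As far as we know, the only earlier proof is that of \cite{HSLB}. It restores a
diffusion $d_v\partial_{xx}$ in the second equation and proves, through Carleman
estimates in the spirit of \cite{CSRZ14,KS18} and an inverse mapping theorem, that the
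resulting ODE-PDE system is locally controllable uniformly in $d_v$. It then lets
$d_v\to+\infty$. A similar route is taken in \cite{HSPG23} for semilinear shadow
systems. We work on \eqref{eq:GS} itself, so the intermediate ODE-PDE result
\cite[Theorem 1.4]{HSLB} is neither used nor reproved.

Our starting point is that the first equation of \eqref{eq:GS} is affine in $u$, with
coefficients that do not depend on $x$. Hence $m=\int_0^1u\dx$ and $w$ solve the closed
system
\begin{equation}\label{eq:mean}
\begin{cases}
m'=-mw^2+F(1-m)+g,\\
w'=mw^2-(F+k)w,
\end{cases}
\end{equation}
where $g(t)=\int_{\omega(t)}h(t,x)\dx$. This splits the problem in two.
\begin{itemize}
\item In \eqref{eq:mean} one can choose $w>0$ freely, then read $m$ from the second
equation and $g$ from the first. This steers $(m,w)$ to $(u_*,v_*)$, see
Section~\ref{sec:mean}.
\item A control with zero spatial mean leaves $(m,w)$ unchanged, so its effect on
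$u-m$ is linear and explicit. We build one that is supported in $\omega$ and cancels
$u-m$ at time $T$ by cutting off a primitive, see Section~\ref{sec:construction}.
\end{itemize}
Each of these devices is known. The first is the flatness method of Fliess, L\'evine,
Martin and Rouchon \cite{FLMR95}. The second is a classical way of splitting a function
of zero mean into localized pieces of zero mean; such decompositions are familiar from
the divergence equation \cite[Chapter III]{Gal11}. Averaging to obtain a planar system
was used by Hern\'andez-Santamar\'ia and Zuazua \cite{HSZ20} for the adjoint of a linear
shadow system. Our contribution is to notice that, together, they solve the nonlinear
problem exactly.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{th:main}.
Section~\ref{sec:comments} contains complements on which it does not depend.

\section{Proof of the controllability result}\label{sec:proof}

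\subsection{Controllability of the averaged system}\label{sec:mean}

\begin{lem}\label{lem:mean}
Let $0<a<b<T$, $m_0\ge0$ and $w_0>0$. There exist $m,w,g\in C^\infty([0,T])$ solving
\eqref{eq:mean} such that $g=0$ outside $[a,b]$, $(m,w)(0)=(m_0,w_0)$ and
$(m,w)(T)=(u_*,v_*)$.
\end{lem}

\begin{proof}
Let $(\bar m,\bar w)$ be the maximal solution of \eqref{eq:mean} with $g=0$ and initial
value $(m_0,w_0)$. The identities
\[
\bar w'=(\bar m\bar w-F-k)\bar w,\qquad \bar m'+(\bar w^2+F)\bar m=F
\]
show that $\bar w>0$ and $\bar m\ge0$ for $t\ge0$. Therefore
$(\bar m+\bar w)'=F-F\bar m-(F+k)\bar w\le F$, and the solution exists on $[0,T]$.

Take a smooth function $\zeta:[0,T]\to[0,1]$ equal to $1$ on $[0,a]$ and to $0$ on
$[b,T]$, and set
\[
w=\zeta\bar w+(1-\zeta)v_*>0,\qquad
m=\frac{w'+(F+k)w}{w^2},\qquad
g=m'+mw^2-F(1-m).
\]
Then \eqref{eq:mean} holds by definition. On $[0,a]$ we have
$(m,w,g)=(\bar m,\bar w,0)$. On $[b,T]$ we have $(m,w,g)=(u_*,v_*,0)$, by
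\eqref{eq:equilibrium}.
\end{proof}

\subsection{Construction of the control}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We proceed in three steps.

\medskip\noindent\textbf{Step 1: Two cut-off functions.}
Choose $0<a<b<T$ and an interval $J$ of positive length with
$[a,b]\times J\subset\cO$. Put $\beta=\one_J/|J|$, so that $\int_0^1\beta\dx=1$.

For each $y\in[0,1]$, Assumption~\ref{ass:moving} provides a smooth function
$\rho_y\ge0$ on $[0,T]\times[0,1]$, supported in $\cO$, which is positive at some point
of $[0,T]\times\{y\}$. Then $\int_0^T\rho_y(t,x)\dt>0$ for $x$ near $y$. By
compactness, a finite sum of the $\rho_y$ has a positive time integral for every
$x\in[0,1]$. Dividing the sum by this integral, we get a smooth function $\rho$ such
that
\begin{equation}\label{eq:rho}
\operatorname{supp}\rho\subset\cO,\qquad
\int_0^T\rho(t,x)\dt=1\quad\text{for all }x\in[0,1].
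\end{equation}

\medskip\noindent\textbf{Step 2: The control and the trajectory.}
Let $m,w,g$ be given by Lemma~\ref{lem:mean} with $m_0=\int_0^1u_0\dx$. Define
\begin{equation}\label{eq:E}
E(t)=\exp\int_0^t\big(w(s)^2+F\big)\ds,
\end{equation}
\[
f(x)=u_0(x)-m_0+(\beta(x)-1)\int_0^TE(t)g(t)\dt,\qquad G(x)=\int_0^xf(y)\dy.
\]
Since $f\in L^2(0,1)$ has zero mean, $G\in H^1(0,1)$ and $G(0)=G(1)=0$. We set
\begin{align}
h(t,x)&=g(t)\beta(x)-\frac{1}{E(t)}\,\partial_x\big(\rho(t,x)G(x)\big),\label{eq:h}\\
u(t,x)&=m(t)+\frac{1}{E(t)}\Big(u_0(x)-m_0+\int_0^tE(s)\big(h(s,x)-g(s)\big)\ds\Big).
\label{eq:u}
\end{align}
Clearly $h\in L^2(Q_T)$, $u\in H^1(0,T;L^2(0,1))$ and $(u,w)(0)=(u_0,w_0)$. Both terms
of \eqref{eq:h} vanish outside $\cO$, so $h=h\one_{\omega(t)}$ almost everywhere.

\medskip\noindent\textbf{Step 3: Verification.}
Differentiating \eqref{eq:u} gives
\[
\partial_t(u-m)=-(w^2+F)(u-m)+h-g.
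\]
Adding $m'=-(w^2+F)m+F+g$, we obtain the first equation of \eqref{eq:GS}.

Since $G(0)=G(1)=0$, we have $\int_0^1h(t,x)\dx=g(t)$. Integrating \eqref{eq:u} in $x$
then gives $\int_0^1u(t,x)\dx=m(t)$. So the second equation of \eqref{eq:GS} is the
second equation of \eqref{eq:mean}.

Finally, \eqref{eq:rho} gives $\int_0^T\partial_x(\rho G)\dt=G'=f$, whence
\[
\int_0^TE\,(h-g)\dt=(\beta-1)\int_0^TEg\dt-f=-(u_0-m_0).
\]
The large bracket in \eqref{eq:u} therefore vanishes at $t=T$, and
$(u,w)(T)=(m,w)(T)=(u_*,v_*)$.
\end{proof}

\section{Comments and open problems}\label{sec:comments}

\subsection{The optimal condition on the moving support}\label{sec:optimal}

For a measurable set $\omega$, let $\theta(x)=\int_0^T\one_{\omega(t)}(x)\dt$ be the
time that the point $x$ spends in the control region. We say that \eqref{eq:GS} is
\emph{locally controllable} if every $(u_0,w_0)$ in some neighbourhood of $(u_*,v_*)$
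in $L^2(0,1)\times\R$ can be driven to $(u_*,v_*)$ at time $T$ by some $h\in L^2(Q_T)$.
This is the conclusion of \cite[Theorem 1.2]{HSLB}.

\begin{prop}\label{prop:optimal}
System \eqref{eq:GS} is locally controllable if and only if
$\essinf_{(0,1)}\theta>0$.
\end{prop}

This is the moving observation condition of Wang, Zhang and Zuazua \cite{WZZ}, who
showed it to be sharp for heat equations with analytic memory. They also use
analyticity in time for the uniqueness step.

\begin{proof}
\textbf{Necessity.} Let $(u,w)$ solve \eqref{eq:GS} with $u(T)=u_*$, and define $E$ by
\eqref{eq:E}. Integrating $\partial_t(Eu)=FE+Eh\one_{\omega(t)}$ over $(0,T)$ and using
the Cauchy-Schwarz inequality, we find a constant $c$ such that
\begin{equation}\label{eq:necessary}
|u_0(x)-c|^2\le E(T)^2\,\theta(x)\int_0^T|h(t,x)|^2\dt\quad\text{for a.e. }x.
\end{equation}
If $\essinf\theta=0$, there are disjoint sets $A_n$, $n\ge1$, of positive measure with
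$\theta\le4^{-n}$ on $A_n$. Split each $A_n$ into two parts of equal measure. Given
$\varepsilon>0$, let $u_0=u_*\pm\varepsilon2^{-n}|A_n|^{-1/2}$ on these two parts, and
$u_0=u_*$ outside $\bigcup_nA_n$. Then $\|u_0-u_*\|_{L^2(0,1)}\le\varepsilon$, while
$\int_{A_n}|u_0-c|^2\dx\ge\varepsilon^24^{-n}$ for every $c\in\R$. By
\eqref{eq:necessary}, a control for this datum would satisfy
$\int_{A_n}\int_0^T|h|^2\dt\dx\ge\varepsilon^2E(T)^{-2}$ for all $n$. This is
impossible for $h\in L^2(Q_T)$.

\smallskip\noindent\textbf{Sufficiency.} The vector field of \eqref{eq:GS} is
polynomial on the Hilbert space $H=L^2(0,1)\times\R$, so the map
$(u_0,w_0,h)\mapsto(u,w)(T)$ is defined and $C^1$ near $(u_*,v_*,0)$. Its derivative in
$h$ at that point is $\Lambda:h\mapsto(U,W)(T)$, where, with $\mu=v_*^2+F$,
\[
\partial_tU=-\mu U-2u_*v_*W+h\one_{\omega(t)},\qquad
W'=v_*^2\int_0^1U\dx+(F+k)W,\qquad (U,W)(0)=0.
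\]
By the implicit function theorem, it suffices to show that $\Lambda$ is onto $H$.

For $q\in L^2(0,1)$, the control $h=e^{\mu(T-t)}q(x)/\theta(x)$ belongs to $L^2(Q_T)$
and gives $U(T)=q+\text{constant}$. So the range of the bounded operator $\Lambda$ has
codimension at most two, and is therefore closed. Let $(\phi_T,\psi_T)$ be orthogonal
to this range. The solution of
\[
-\partial_t\phi=-\mu\phi+v_*^2\psi,\qquad
-\psi'=-2u_*v_*\int_0^1\phi\dx+(F+k)\psi,\qquad(\phi,\psi)(T)=(\phi_T,\psi_T)
\]
then satisfies $\phi=0$ a.e. in $\omega$. The pair $(\int_0^1\phi\dx,\psi)$ solves a
linear system with constant coefficients, so $\psi$ is analytic. By the first equation,
so is $\phi(\cdot,x)$ for a.e. $x$. This function vanishes on a set of measure
$\theta(x)>0$, hence identically. Thus $\phi=0$, and the first equation gives $\psi=0$.
\end{proof}

For instance, let $\ell\in(0,1)$ and $\sigma=(1-\ell)/T$. The window
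$\omega(t)=(\sigma t,\ell+\sigma t)$ sweeps $(0,1)$, but $\theta(x)\le x/\sigma$, so
local controllability fails. Windows of this kind, such as the one that illustrates
\cite[Assumption 1.1]{HSLB}, must be given the margin recalled in
Remark~\ref{rmk:main}. For every $\varepsilon>0$, the wider window
$(\sigma t-\varepsilon,\ell+\sigma t+\varepsilon)\cap(0,1)$ satisfies
Assumption~\ref{ass:moving}.

\subsection{Higher spatial dimension}

The Carleman approach is confined to one dimension, see \cite[Section 4.1]{HSLB}.
Ours is not. Let $\Omega\subset\R^N$ be a bounded connected Lipschitz open set. Replace
$(0,1)$ by $\Omega$, $[0,1]$ by $\overline\Omega$, and integrals over $(0,1)$ by
averages over $\Omega$. Then the first assertion of Theorem~\ref{th:main} remains true.

Indeed, take for $J$ a ball and put $\beta=|\Omega|\one_J/|J|$. Since $f$ has zero
mean, the Neumann problem $\Delta p=f$, $\partial_\nu p=0$ has a weak solution
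$p\in H^1(\Omega)$. In \eqref{eq:h}, replace $\partial_x(\rho G)$ by
\[
\operatorname{div}(\rho\nabla p)=\rho f+\nabla\rho\cdot\nabla p.
\]
This function is square integrable and supported in $\cO$. Its integral over $\Omega$
is zero, by the weak formulation tested against $\rho(t,\cdot)$. Its integral over
$(0,T)$ is $f$, by \eqref{eq:rho}. These are the only properties of
$\partial_x(\rho G)$ used in Section~\ref{sec:construction}.

\subsection{Other nonlinearities and positivity}

The averaged system \eqref{eq:mean} is closed only because the reaction terms are
affine in $u$. Our construction therefore does not settle the case of reactions that
are superlinear in $u$, raised in \cite[Section 4.2]{HSLB}. Also, the trajectory built
above satisfies $w>0$, but $u$ may change sign even when $u_0\ge0$. It would be
interesting to describe the data that can be driven to equilibrium in time $T$ under
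the constraint $u\ge0$.

\end{document}
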